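# Rounding for Promise CSPs Captures TFNP: Boolean Templates and Relaxation Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algorithms BLP, AIP and BLP+AIP decide promise CSPs without producing a solution. Larrauri showed that finding a solution for an accepted instance, called *rounding*, can be as hard as any given TFNP problem. His templates have unboundedly large domains, and he left the Boolean case open.

We determine exactly which complexities occur, and realise all of them on two-element domains. For each of the three algorithms, the Boolean rounding problems are, up to many-one equivalence, precisely the problems "solve a list of instances of $\Lambda$" for $\Lambda\in\mathrm{TFNP}$. We also construct, for each $\Lambda$, one finite template on which this equivalence holds for CLAP and for every level of the BLP+AIP hierarchy, even with sum-of-squares constraints added.

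Finally, we show that this hardness is unlikely to extend to satisfiable instances. For every template solved by BLP+AIP, ordinary search reduces to collision finding together with a tally problem.

## 1 Introduction

A promise constraint satisfaction problem is specified by finite structures $\mathbf A\to\mathbf B$. Its decision version asks to tell instances with $\mathbf I\to\mathbf A$ from instances with $\mathbf I\not\to\mathbf B$. Its search version asks for a homomorphism $\mathbf I\to\mathbf B$ when $\mathbf I\to\mathbf A$. The standard algorithms are the basic linear program BLP, the affine integer program AIP, and their combination BLP+AIP [BBKO21, BGWŽ20]. When one of them is correct for a template, every instance it accepts maps to $\mathbf B$. The *rounding problem* is to find such a map.

Larrauri [Lar25] proved that every TFNP problem reduces to a rounding problem for each of these algorithms, and that it is undecidable which templates they solve. The left structures in his TFNP-hardness results have four or five elements, and the right structures grow with the problem being encoded. His paper leaves several ways in which rounding might still be easy:

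- the template might be Boolean;
- one might use BLP+AIP on a template already solved by BLP;
- one might solve the linear program over $\mathbb Z[\sqrt2]$, as in [BG19];
- one might move up the BLP+AIP hierarchy, whose third level he suggests may handle his templates.

We show that none of these makes rounding easy in general, and we match each lower bound with an upper bound. Write $\Lambda^*$ for the problem of solving every instance in a given list of instances of $\Lambda$.

**Theorem 1.1 (Main result, informal).** *Let $\Lambda\in\mathrm{TFNP}$. For each of BLP, AIP and BLP+AIP there is a template with $|A|=|B|=2$ whose rounding problem is many-one equivalent to $\Lambda^*$. There is also a single finite template, solved by AIP, whose rounding problem is equivalent to $\Lambda^*$ at every level of the BLP+AIP hierarchy.*

The strongest conceivable extension would replace "accepted by the algorithm" with the original promise $\mathbf I\to\mathbf A$. We prove that this extension is false, unless finding a collision in a compressing circuit is complete for TFNP under non-uniform Turing reductions.

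Two ideas come from [Lar25]: encoding a computation in a colouring of the solutions of a relaxation, and obtaining a finite template from finitely many predicates on those solutions. The instances that fool the hierarchies adapt the disjunctions of Tseitin systems of Lichter and Pago [LP24], which build on Berkholz and Grohe [BG17]. The new ingredients are a way to certify exact linear relations from one-bit labels of approximately known numbers, and an induction that lets a fixed template enforce congruences modulo arbitrarily large primes.

## 2 Preliminaries

**Search Problems.** A search problem $\Lambda$ is given by a polynomial $q$ and a polynomial-time verifier $V$. On input $x$ the task is to find a *witness* $w\in\{0,1\}^{q(|x|)}$ with $V(x,w)=1$. The problem is in TFNP if every input has a witness. A *selector* $W$ then chooses one witness $W(x)$ for each $x$. The class $\mathrm{TFNP}_1$ is the version of TFNP with unary inputs.

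A many-one reduction maps instances forwards and solutions backwards in polynomial time. We write $\equiv$ for equivalence under these reductions. The problem Collision, which defines the class PWPP, asks for two distinct inputs with the same output in a given circuit that has fewer output bits than input bits.

**Efficient Algorithms and Rounding Problems.** The basic linear system of an instance $\mathbf I$ assigns weights to the elements of $A$ for each variable, and to the tuples of $R^A$ for each constraint with symbol $R$. Each family of weights sums to $1$. At each coordinate, the marginal of a constraint's weights equals the weights of the variable in that coordinate.

BLP accepts if this system has a non-negative rational solution. AIP accepts if it has an integer solution. BLP+AIP accepts if it has both, with the integer solution supported inside the support of the rational one.

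An algorithm $\mathcal Q$ *solves* a template if it accepts all $\mathbf I\to\mathbf A$ and accepts only $\mathbf I\to\mathbf B$. We then write $\mathrm{sPCSP}_{\mathcal Q}(\mathbf A,\mathbf B)$ for its rounding problem. The ordinary search problem is $\mathrm{sPCSP}(\mathbf A,\mathbf B)$. A template is *Boolean* if $A=B=\{0,1\}$. In that case the *value* of a variable in a solution of the linear system is the weight it gives to $1$.

**Hierarchies.** A *level-$k$ weighting* of $\mathbf I$ assigns a weight $\mu(f)$ to each partial homomorphism to $\mathbf A$ with at most $k$ elements in its domain. The empty map has weight $1$, and the weights on each domain are the marginals of those on any larger domain. The weighting is *positive* if it is non-negative and the matrix $(\mu(f\cup g))_{f,g}$ is positive semidefinite. Here $f$ and $g$ have domains of size at most $k/2$, and the entry is $0$ when $f\cup g$ is not a partial homomorphism.

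An instance is *$k$-feasible* if it has a positive rational level-$k$ weighting $\mu$ and an integer level-$k$ weighting supported inside the support of $\mu$. An algorithm has *bounded level* if it accepts only instances accepted by AIP and, for some $k$, accepts all $k$-feasible instances.

This covers every level of the AIP and BLP+AIP hierarchies [CŽ23b], with or without sum-of-squares constraints on the non-negative solution. It also covers $\mathbb Z$-affine $k$-consistency [DO24] for $k$ at least the arity of the template, since the support of $\mu$ survives the consistency procedure.

## 3 Main Results

**Theorem 3.1 (Boolean templates).** *Let $\Lambda\in\mathrm{TFNP}$.*

1. *There is a Boolean template solved by AIP with $\mathrm{sPCSP}_{\mathrm{AIP}}(\mathbf A,\mathbf B)\equiv\Lambda^*$.*
2. *There is a Boolean template solved by BLP with*
$$\mathrm{sPCSP}_{\mathrm{BLP}}(\mathbf A,\mathbf B)\equiv\mathrm{sPCSP}_{\mathrm{BLP+AIP}}(\mathbf A,\mathbf B)\equiv\Lambda^*.$$
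*The lower bound holds even if the input includes a non-negative solution of the basic linear system over $\mathbb Z[\sqrt2]$.*

*Moreover, for each of the three algorithms, the set of Boolean templates it solves is undecidable.*

No other complexities can occur. Given a rounding problem for one of these algorithms, make it a total problem $\Lambda$ by allowing the answer "rejected" on rejected instances. Accepted instances are closed under disjoint unions, so the rounding problem is equivalent to $\Lambda^*$.

The classes PPAD, PPA and PLS are closed under Turing reductions [BJ12]. Hence each of them has a complete Boolean rounding problem.

**Theorem 3.2 (Hierarchies).** *For each $\Lambda\in\mathrm{TFNP}$ there is a finite template solved by AIP such that $\mathrm{sPCSP}_{\mathcal Q}(\mathbf A,\mathbf B)\equiv\Lambda^*$ for every bounded-level algorithm $\mathcal Q$, and for the algorithm CLAP of [CŽ23a].*

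**Theorem 3.3 (Satisfiable instances).** *If BLP+AIP solves a finite template, then $\mathrm{sPCSP}(\mathbf A,\mathbf B)$ is solvable in polynomial time with oracles for Collision and for one problem in $\mathrm{TFNP}_1$. In particular, it lies in $\mathrm{FP}^{\mathrm{PWPP}}/\mathrm{poly}$. Hence this family of search problems is not TFNP-hard unless $\mathrm{TFNP}\subseteq\mathrm{FP}^{\mathrm{PWPP}}/\mathrm{poly}$.*

| Algorithm | TFNP-hardness in [Lar25] | Equivalence with $\Lambda^*$ here |
|---|---|---|
| AIP | $\lvert A\rvert=4$, $\lvert B\rvert$ unbounded | Boolean |
| BLP and BLP+AIP | $\lvert A\rvert=5$, $\lvert B\rvert$ unbounded | Boolean, one template for both |
| Higher levels and CLAP | not covered | one finite template for all |

## 4 Overview of the Proofs

For Theorem 3.1 we first express $\Lambda$ as a colouring problem on finite sets of integers, with constraints given by short linear equations. We then encode sets as numbers, so that rounding amounts to applying a function $\chi$ from numbers to bits.

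For AIP, the labels of $u$ and $1-u$ can certify that $u=0$, and this suffices to certify any equation. For BLP+AIP we work with inequalities instead. A set is then represented by a short interval in a Cantor-like set. Four labelled points locate an endpoint of such an interval accurately enough to turn approximate equations into exact ones.

For Theorem 3.2 we store the input in the residues of one variable modulo many primes. Tseitin systems can prescribe these residues without being refuted at any fixed level. A finite template, however, sees only finitely many residues directly. We therefore use the first $n+1$ primes as addresses for a computation that checks congruences modulo the next prime, which then becomes a new address.

For Theorem 3.3, the existence of a $0/1$ solution lets us use short lattice vectors to find solutions of the linear program with polynomially bounded denominators. These can be rounded by table lookup.

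### 4.1 Organization of the Paper

Section 5 describes the colouring problem. Sections 6 and 7 turn conditions on $\chi$ into Boolean templates. Section 8 proves the three theorems, and Section 9 lists what remains open.

## 5 The Source of Hardness and Undecidability

Identify a finite set $X\subseteq\{0,1,2,\dots\}$ with the polynomial $X(T)=\sum_{i\in X}T^i$. A *set equation* in variables $X_1,\dots,X_t$ states that a sum of at most four terms is zero, where each term is $\pm T^aX_i$ or $\pm T^a$ with $0\le a\le6$.

Given a finite set $C$ of colours, a *set clause* consists of finitely many set equations and a relation $\Phi\subseteq C^t$. A colouring of a family $\mathcal X$ of finite sets *satisfies* the clause if every solution of the equations in $\mathcal X^t$ receives a tuple of colours in $\Phi$.

**Proposition 5.1.** *From $(V,q)$ one can compute a colour set and finitely many set clauses with the following properties.*

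1. *Each selector $W$ gives a satisfying colouring $c_W$ of all finite sets. The colour $c_W(X)$ is computable in time polynomial in $\max X$ with at most one query to $W$.*
2. *From $x$ one can compute in polynomial time a family $\mathcal X_x$, listed by characteristic words, such that any satisfying colouring of $\mathcal X_x$ yields a witness for $x$ in polynomial time. The family contains $X$ whenever it contains $TX$ or $TX+1$.*

*Proof.* Consider a deterministic Turing machine whose cell $j\ge0$ initially holds a pair of bits $(D_j,\omega_j)$, where $D$ is a finite set. The machine parses the start of the first track as $1x_11x_2\cdots1x_n0$ and reads the first $q(n)$ bits $w$ of the second track. It enters a rejecting state if $V(x,w)=0$, and otherwise idles forever. It never moves left of cell $0$.

The *content* of a cell is its symbol, together with the state if the head is there. Contents evolve by a fixed function $\delta$ of three adjacent contents, or by a function $\delta_0$ of two contents at cell $0$.

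A colour is a pair consisting of a cell content and a *shape* in $\{0,1,2\}^3$. The true shape of $X$ is $(s_0,s_1,s_2)$, where $s_k$ is the number of elements of $X$ congruent to $k$ modulo $3$, capped at $2$. The first clauses are:

- **(C1)** If $X=0$, its shape is $(0,0,0)$. If $X'=TX+d$ with $d\in\{0,1\}$ and $X$ has shape $(s_0,s_1,s_2)$, then $X'$ has shape $(\min(2,s_2+d),s_0,s_1)$.

The other clauses use variables $Y,P,Q$. Their conclusions are demanded only when these variables have shapes $(*,0,0)$, $(0,1,0)$ and $(0,0,1)$ respectively. We write $\langle S\rangle$ for the cell content of a further variable constrained to equal $S$.

- **(C2)** The two transition rules hold:
$$\langle Y+T^3P+T^3Q\rangle=\delta\big(\langle Y+P+Q\rangle,\langle Y+P+T^3Q\rangle,\langle Y+P+T^6Q\rangle\big),$$
$$\langle Y+T^3P+T^2\rangle=\delta_0\big(\langle Y+P+T^2\rangle,\langle Y+P+T^5\rangle\big).$$
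- **(C3)** The content $\langle Y+T+T^2\rangle$ carries the initial state, and $\langle Y+T+T^3Q\rangle$ carries no state.
- **(C4)** If $T^2Y'=T^2Y+Q$, the symbol of $\langle Y+T+Q\rangle$ is $(0,0)$ or $(0,1)$. If $T^2Y=T^2Y'+Q$, it is $(1,0)$ or $(1,1)$.
- **(C5)** The content $\langle Y+P+Q\rangle$ does not carry the rejecting state.

Put $Z(D,i,j)=D(T^3)+T^{3i+1}+T^{3j+2}$.

For (1), give every set its true shape. Give $Z(D,i,j)$ the content of cell $j$ at time $i$ in the run on $D$ with $\omega=W(x)00\cdots$, where $x$ is parsed from $D$. Give all other sets a default content. The clauses then state true facts about these runs.

For (2), let $D$ encode $x$, and let $\tau$ be a polynomial bound on the time the machine takes to finish its test. Take the sets
$$D(T^3),\quad D(T^3)\,\triangle\,\{3j\},\quad T^{3i+1},\quad T^{3j+2},\quad Z(D,i,j)\qquad(0\le i,j\le2\tau),$$
and close the family under $TX+d\mapsto X$.

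In a satisfying colouring all shapes are true, by (C1). By (C3) and (C4), the contents of the sets $Z(D,0,j)$ begin an initial configuration with first track $D$ and some second track $\omega$. By (C2), the contents of $Z(D,i,j)$ for $i+j\le2\tau$ agree with the run from that configuration. By (C5) this run does not reject within $\tau$ steps. Hence $\omega$ begins with a witness. ∎

From now on colours are written as strings of $K\ge1$ bits. Every string denotes a colour, and each colour has one preferred string, which is the one used by $c_W$.

## 6 Main Definitions

### 6.1 Rules

A *rule* is a pair $(R,R')$ of Boolean relations of the same arity. A finite list of rules defines Boolean structures $\mathbf A$ and $\mathbf B$, with the relations $R$ in $\mathbf A$ and the relations $R'$ in $\mathbf B$. These form a template if $R\subseteq R'$ for each rule.

We work in two settings. In the *integer setting*, the *hull* of $R$ is the set of integer combinations of its tuples with coefficients summing to $1$. In the *real setting* it is the convex hull.

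Let $S$ be a set of numbers. A map $\chi:S\to\{0,1\}$ *obeys* a rule if $\chi(a)\in R'$ for every point $a$ of the hull whose entries lie in $S$. Suppose $\chi$ obeys all the rules and $S$ contains the values of an AIP solution (integer setting) or a BLP solution (real setting). Then applying $\chi$ to these values gives a homomorphism to $\mathbf B$.

### 6.2 Numerical Clauses

A *numerical clause* consists of affine forms $\ell_1,\dots,\ell_s$ in $t$ variables with integer coefficients, and a relation $\Psi\subseteq\{0,1\}^t$. Its *premise* is that all $\ell_k(a)=0$ in the integer setting, and that all $\ell_k(a)\ge0$ in the real setting. A map $\chi:S\to\{0,1\}$ *satisfies* the clause if $\chi(a)\in\Psi$ for all $a\in S^t$ meeting the premise. We consider only clauses whose premise has no solution in $\{0,1\}^t$.

Let $\mathbb O=\mathbb Z[\sqrt2]\cap[0,1]$. A *request* is a clause together with a tuple $a$. In the integer setting we require $a\in\mathbb Z^t$ and all $\ell_k(a)=0$. In the real setting we require $a\in\mathbb O^t$ and all $\ell_k(a)>0$. An instance *enforces* the request if the entries of $a$ are among its variables and every homomorphism $h$ to $\mathbf B$ has $h(a)\in\Psi$.

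We use three facts about $\mathbb Z[\sqrt2]$.

- Multiples of powers of $\sqrt2-1$ approximate any given element of $\mathbb Q(\sqrt2)$ to $j$ bits in polynomial time.
- A non-zero element with $j$-bit coefficients has absolute value at least $2^{-O(j)}$, since its norm is a non-zero integer.
- If the basic linear system has a solution in $\mathbb O$, then BLP+AIP accepts. As observed in [BGWŽ20, Section 3], replacing $\sqrt2$ by a nearby rational gives the BLP solution, and replacing it by $0$ gives the AIP solution.

## 7 From Clauses to Templates

In both lemmas below, the variables of the instance are numbers. The solution of the linear system that we exhibit gives each variable its own number as its value.

**Lemma 7.1.** *From finitely many integer clauses one can compute a Boolean template with the following properties.*

1. *Suppose $\chi:\mathbb Z\to\{0,1\}$ satisfies the clauses, $\chi(0)=0$, $\chi(1)=1$, and $\chi(s)=\chi(1-s)$ for all $s\notin\{0,1\}$. Then $\chi$ obeys the rules.*
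2. *From a list of requests one can compute in polynomial time an instance that enforces them and is accepted by AIP.*

*Proof.* Include the unary rules $(\{0\},\{0\})$ and $(\{1\},\{1\})$. For each clause choose an integer $M$ larger than every $|\ell_k(y)|$ with $y\in\{0,1\}^t$. Let $R$ consist of the Boolean tuples $(y,u,\bar u)$ with
$$\ell_k(y)=\sum_{j=1}^{M}u_{kj}-\sum_{j=M+1}^{2M}u_{kj},\qquad \bar u_{kj}=1-u_{kj}\tag{1}$$
for all $k,j$. Let $R'$ say that if all $u_{kj}=0$ and all $\bar u_{kj}=1$, then $y\in\Psi$. The premise has no Boolean solution, so $R\subseteq R'$.

For (1), the labels $\chi(u)=0$ and $\chi(1-u)=1$ occur together only for $u=0$. A point of the hull whose labels meet the hypothesis of $R'$ therefore meets the premise of the clause.

For (2), we check that the hull contains every integer solution of (1). Fix a Boolean $y$ and indices $k$ and $j\le M<j'$. Some tuple of $R$ over $y$ has $u_{kj}=u_{kj'}=0$, and raising both entries to $1$ gives another tuple of $R$. The resulting differences generate all integer solutions of the homogeneous system with $y=0$. The hull also projects onto $\mathbb Z^t$, because $R$ projects onto $\{0,1\}^t$. This proves the assertion.

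Now place the unary constraints on the variables $0$ and $1$. For each request add the constraint $(a,0,\dots,0,1,\dots,1)$. ∎

Call a map $\chi$ on a subset of $[0,1]$ *admissible* if it is $0$ on $[0,\frac15]\cup[\frac14,\frac12]$ and $1$ on $(\frac12,1]$, wherever it is defined.

**Lemma 7.2.** *From finitely many real clauses one can compute a Boolean template with the following properties.*

1. *Every admissible map satisfying the clauses obeys the rules.*
2. *From a list of requests one can compute in polynomial time an instance that enforces them, together with a solution of its basic linear system in $\mathbb O$.*

*Proof.* We use three kinds of rules. Throughout, note that a number with label $0$ is at most $\frac12$.

*Rule 1.* The coordinates are the subsets $U\subseteq\{1,\dots,10\}$ of size $4$ or $5$. The relation $R$ consists of the zero tuple and the ten tuples $([i\in U])_U$. The relation $R'$ excludes only the all-ones tuple.

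A point of the hull lists subset sums of ten non-negative weights with total at most $1$. Let $\sigma_4$ and $\sigma_5$ be the sums of the four and five smallest weights. Then $\frac54\sigma_4\le\sigma_5\le\frac12$. If $\chi(\sigma_4)=1$, then $\sigma_4>\frac15$, so $\sigma_5>\frac14$ and $\chi(\sigma_5)=0$. Thus admissible maps obey the rule.

Fix $m\in\mathbb O\cap(0.099,0.1)$. Taking all ten weights equal to $m$ gives a constraint forcing $h(4m)=0$ or $h(5m)=0$.

*Rule 2.* The coordinates are $v_1,v_2$ and $u_{ij}$ for $i\in\{1,2\}$, $j\in\{1,2,3\}$. The relation $R$ is defined by
$$v_1+v_2\le1,\qquad 2v_i+u_{i1}+u_{i2}+u_{i3}\ge2\quad(i=1,2).$$
The relation $R'$ excludes only the tuple with $v_1=v_2=1$ and all $u_{ij}=0$.

If all $u_{ij}\le\frac12$ at a point of the hull, then $\min(v_1,v_2)\in[\frac14,\frac12]$. Thus admissible maps obey the rule.

Let $v\in\mathbb O\cap[0.45,0.5]$ and $u\in\{4m,5m\}$. We give a distribution on $R$, with probabilities in $\mathbb O$, in which both $v_i$ have mean $v$ and all $u_{ij}$ have mean $u$. In the probability space $[0,1)$, let the events $v_i=1$ be disjoint intervals of length $v$. Regard the complement of the $i$-th interval as a circle. Let the events $u_{ij}=1$ be three consecutive arcs of length $u$ on that circle. Since $u\le1-v$ and $3u\ge2(1-v)$, these arcs cover it at least twice.

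The two constraints obtained for $u=4m$ and $u=5m$, together with the constraint from Rule 1, force $h(v)=0$.

*Rule 3.* For each clause choose an integer $M\ge20\max_{k,\,y\in\{0,1\}^t}|\ell_k(y)|$. Let $R$ consist of the Boolean tuples $(y,u)$ with
$$\ell_k(y)+\sum_{j=1}^{2M}u_{kj}=M\qquad\text{for all }k.$$
Let $R'$ say that if all $u_{kj}=0$, then $y\in\Psi$. At a point $(a,u)$ of the hull with all $u_{kj}\le\frac12$ we have $\ell_k(a)\ge0$. So admissible maps satisfying the clause obey the rule.

Given a request $a$, put $y_i=[\zeta<a_i]$ for uniform $\zeta\in[0,1)$. The probability of each $y$ lies in $\mathbb O$. Splitting it evenly among the tuples of $R$ over $y$ would give $u_{kj}$ the mean
$$\tfrac12-\frac{\ell_k(a)}{2M}\in[0.475,\,0.5).$$
Split it almost evenly instead, into parts that lie in $\mathbb O$. Polynomially many bits of precision keep all these means in $[0.45,0.5]$. Add the constraint formed by $a$ and these means, and use Rule 2 to force label $0$ on each mean. This enforces the request.

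Finally, the identity on $\{0,1\}$ is admissible and satisfies the clauses vacuously. It therefore obeys the rules, so $R\subseteq R'$ in every rule. ∎

## 8 Proof of the Main Results

Each upper bound below evaluates a map defined from a selector $W$, using polynomially many non-adaptive queries. Listing the distinct queries gives an instance of $\Lambda^*$, and any answer to that instance extends to a selector. So each upper bound is a many-one reduction to $\Lambda^*$.

For the lower bounds it suffices to treat one input $x$. A list is handled by a disjoint union.

### 8.1 The AIP Algorithm

Put $K'=K+4$. For $s\ge2$, set $\chi(s)=1$ exactly in the following cases, where $X$ ranges over finite sets:

- $s=2+K'X(10)$;
- $s=2+k+K'X(10)$, where $1\le k\le K$ and the $k$-th bit of $c_W(X)$ is $1$.

Extend $\chi$ by $\chi(0)=0$, $\chi(1)=1$ and $\chi(s)=\chi(1-s)$ for $s<0$.

For every integer $g$, we have $\chi(2+K'g)=1$ if and only if $g=X(10)$ for some $X$. For negative $g$ this holds because $1-(2+K'g)$ lies in the unused residue class $K+3$ modulo $K'$.

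Apply Lemma 7.1 to the following clauses.

- **(A1)** If $a=2$, then $\chi(a)=1$.
- **(A2)** For $d\in\{0,1\}$: if $a=2+K'g$, $a'=2+K'(10g+d)$ and $\chi(a)=1$, then $\chi(a')=1$.
- **(A3)** For each set clause, take variables $g_i$ and $a_{ik}$ with $a_{ik}=2+k+K'g_i$ for $0\le k\le K$. Impose its set equations with $T=10$ and $X_i=g_i$. If all $\chi(a_{i0})=1$, then the colours $(\chi(a_{i1}),\dots,\chi(a_{iK}))$ form a tuple in $\Phi$.

None of these premises has a Boolean solution.

*Proof of Theorem 3.1(1).* Clearly $\chi$ satisfies (A1) and (A2). Under the hypotheses of (A3), each $g_i$ equals $X_i(10)$ for some set $X_i$. Substituting these sets into a set equation gives an integer polynomial that vanishes at $10$ and has coefficients of absolute value at most $4$. Such a polynomial is zero, since its lowest non-zero coefficient would be divisible by $10$. So the $X_i$ solve the set equations, and (A3) follows from Proposition 5.1(1).

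Hence $\chi$ rounds every AIP solution, and AIP solves the template. Each value of $\chi$ takes polynomial time and at most one query to $W$. This gives the upper bound.

For the lower bound, request (A1), together with the instances of (A2) and (A3) that arise from sets in $\mathcal X_x$. Let $h$ be a homomorphism from the resulting instance to $\mathbf B$. By induction, $h(2+K'X(10))=1$ for all $X\in\mathcal X_x$. By (A3), the labels $h(2+k+K'X(10))$ spell a satisfying colouring of $\mathcal X_x$, which yields a witness. ∎

### 8.2 The BLP and BLP+AIP Algorithms

Let $b=1000$ and $\theta=b^{-7}$, and put $f_d(p)=d+p/b$ for $d\in\{0,1\}$. For binary words define intervals by
$$J_\varepsilon=[10,10+\theta],\qquad G_\varepsilon=[9,10),\qquad J_{dw}=f_d(J_w),\qquad G_{dw}=f_d(G_w).$$
Let $X_w$ be the set of positions of ones in $w$, counted from $0$. Then $J_w$ has length $\theta b^{-|w|}$ and left endpoint
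$$\xi_w=X_w(1/b)+10\,b^{-|w|}.$$
The set $F=\bigcup_wJ_w\subseteq[0,11]$ is the union of three *parts*: $f_0(F)\subseteq[0,0.011]$, $f_1(F)\subseteq[1,1.011]$, and $J_\varepsilon$. By induction, the intervals $J_w$ are pairwise disjoint and each $G_w$ is disjoint from $F$.

**Claim 1.** *If $p_1\le p_2\le p_3$ lie in $F$ and $p_2$ is in the middle third of $[p_1,p_3]$, then all three lie in one interval $J_w$.*

Suppose $p_1$ and $p_3$ lie in different parts. Then $p_3-p_1>0.98$, so $p_2$ shares a part with neither of them. This forces $p_2-p_1\le1.011$ and $p_3-p_1>9.9$, a contradiction. So all three points lie in one part. If it is $J_\varepsilon$ we are done. Otherwise apply $f_d^{-1}$ and use induction on the length of the word whose interval contains $p_1$. ∎

We use *tracks* $0,\dots,K+1$, embedded disjointly in $(\frac15,\frac14)$ by
$$e_k(p)=\frac15+\frac{20k+1+p}{400(K+2)}\qquad(0\le p\le11).$$
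Track $0$ *carries* all words. Track $K+1$ carries the words with no ones. For $1\le k\le K$, track $k$ carries the words $w$ for which bit $k$ of $c_W(X_w)$ is $1$.

For $n\ge0$, let $\chi_n$ be the admissible map on $[0,1]$ whose ones in $(\frac15,\frac14)$ are exactly the sets $e_k(J_w)$ with $|w|\le n$ and $w$ carried by track $k$.

In the clauses below, each variable belongs to a specified track $k$ and is described by its coordinate $p$, so that the actual variable is $e_k(p)$. The premise always includes $0\le p\le11$, which rules out Boolean solutions. A point is *on* or *off* according to its label.

A *probe* is a quadruple $(p_0,p_1,p_2,p_3)$ on track $0$ or track $K+1$ whose *width* $\Delta=p_3-p_1$ satisfies
$$0\le p_1-p_0\le\Delta,\qquad \Delta/3\le p_2-p_1\le2\Delta/3.$$
It is *active* if $p_0$ is off and the other three points are on. By Claim 1, an active probe for $\chi_n$ determines a word $w$ carried by its track, with $|w|\le n$, such that
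$$[p_1,p_3]\subseteq J_w,\qquad p_0<\xi_w\le p_1,\qquad [p_0-\Delta,p_0]\subseteq G_w.\tag{2}$$

Apply Lemma 7.2 to the following clauses, after clearing denominators.

- **(B1)** On tracks $0$ and $K+1$, a point in $[10,10+\theta]$ is on, and a point in $[9,10-\theta/100]$ is off.
- **(B2)** Work on track $0$ with $d\in\{0,1\}$, or on track $K+1$ with $d=0$. Suppose $p$ is an active probe, $p'_0\in f_d([p_0-\Delta,p_0])$ and $p'_1,p'_2,p'_3\in f_d([p_1,p_3])$. Then $p'_0$ is off and $p'_1,p'_2,p'_3$ are on.
- **(B3)** For each set clause, take a probe $p^0$ on track $K+1$ and probes $p^1,\dots,p^t$ on track $0$, with widths $\Delta^0,\dots,\Delta^t$. For $1\le i\le t$ and $1\le k\le K$, take a point $q^i_k\in[p^i_1,p^i_3]$ on track $k$. For each set equation, let $\lambda$ be its left side with $T=1/b$ and $X_i=p^i_1-p^0_1$. Require
$$p^i_1-p^i_0\le\Delta^j,\qquad|\lambda|\le\Delta^j\qquad(0\le i,j\le t).$$
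If all the probes are active, then the labels of the points $q^i_k$ spell a tuple of colours in $\Phi$.

**Claim 2.** *Suppose $S\subseteq[0,1]$ meets no set $e_k(J_w)$ with $|w|=n+1$. Then the restriction of $\chi_n$ to $S$ satisfies the clauses.*

Clause (B1) is immediate. In (B2), property (2) gives $p_0'\in G_{dw}$ and $p_1',p_2',p_3'\in J_{dw}$. The assumption on $S$ gives $|dw|\le n$, so the conclusion holds.

For (B3), let $w_0,\dots,w_t$ be the words of the probes and let $\nu$ be their maximum length. Put $\eta=\min_j\Delta^j$, so that $\eta\le\theta b^{-\nu}$. By (2) we have $0\le p^i_1-\xi_{w_i}\le\eta$.

Fix a set equation. Let $\lambda^*$ result from $\lambda$ by replacing each $p^i_1$ with $\xi_{w_i}$. Then
$$|\lambda^*|\le5\eta<b^{-\nu-6}.$$
But $\lambda^*$ is an integer multiple of $b^{-\nu-6}$, so $\lambda^*=0$.

Since $w_0$ has no ones,
$$\xi_{w_i}-\xi_{w_0}=X_{w_i}(1/b)+10\big(b^{-|w_i|}-b^{-|w_0|}\big).$$
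Thus $\lambda^*=(E+10H)(1/b)$, where $E$ is the left side of the set equation evaluated at the sets $X_{w_i}$. Both $E$ and $H$ are integer polynomials with coefficients of absolute value at most $4$. A non-zero integer polynomial vanishing at $1/b$ has leading coefficient divisible by $b$. Hence $E+10H=0$, and reducing modulo $10$ gives $E=0$.

So the sets $X_{w_i}$ solve the set equations, and their colours lie in $\Phi$. As $q^i_k\in J_{w_i}$, the labels spell exactly these colours. ∎

*Proof of Theorem 3.1(2).* Let $S$ be the set of values of a rational BLP solution. Each value violates the hypothesis of Claim 2 for at most one $n$, so the hypothesis holds for some $n\le|S|$. By inverting the maps $f_d$ at most $|S|+1$ times per value, we find such an $n$ and the words involved in polynomial time. Then $\chi_n$ rounds the solution. This shows that BLP solves the template, and gives the upper bound for both algorithms.

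For the lower bound, choose a polynomially bounded $N$ larger than all elements of the sets in $\mathcal X_x$. Consider the length-$N$ characteristic words of these sets, which include $0^N$, together with all their suffixes.

For such a word $w$ of length $n$, put $r_n=\theta b^{-n}/10$ and $\epsilon_n=n/(10N)$. On track $0$, and also on track $K+1$ if $w$ has no ones, choose points $p_j=\xi_w+r_n\pi_j$ whose encodings lie in $\mathbb O$. Choose them so that each $\pi_j$ is within $1/(100N)$ of the corresponding entry of
$$(-1-\epsilon_n,\ \ 1+\epsilon_n,\ \ 5,\ \ 9-\epsilon_n).$$
When $n=N$, also choose a point on each track $1,\dots,K$ in the same way as $p_2$.

The following checks show that the relevant premises hold strictly.

- The probe inequalities hold, since $p_1-p_0\in r_n(1.9,2.3)$, $p_2-p_1\in r_n(3.8,4.1)$ and $\Delta\in r_n(7.7,8.1)$.
- The points of the empty word meet the premises of (B1).
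- We have $f_d(\xi_w+r_n\pi)=\xi_{dw}+r_{n+1}\pi$. On passing from $w$ to $dw$, the numbers $\pi_0$ and $\pi_3$ decrease slightly and $\pi_1$ increases slightly. So the probes of $w$ and $dw$ meet the premise of (B2).
- Given a solution in $\mathcal X_x$ of the equations of a set clause, use its length-$N$ words and the reference word $0^N$. Then $|\lambda|\le8r_N/(100N)$, so the premise of (B3) is met.

Request all these tuples. Lemma 7.2 gives an instance with a solution in $\mathbb O$, which BLP+AIP therefore accepts. Under any homomorphism to $\mathbf B$, clauses (B1) and (B2) make all the chosen probes active. Clause (B3) then provides a satisfying colouring of $\mathcal X_x$, and hence a witness. ∎

*Proof of the undecidability statement.* Both templates are computed from $(V,q)$ without using totality. If some $x$ has no witness, its instance is accepted but has no homomorphism to $\mathbf B$. So the algorithm solves the template exactly when $V$ is total. Now let $V(x,w)$ say that a given machine does not halt within $|x|$ steps. ∎

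### 8.3 The Hierarchies

An *addition system* is a set of equations $u+v=w$ with a distinguished variable $\mathbf 1$, which must equal $1$. We can solve such a system modulo an integer. We can also regard it as a Boolean CSP instance and ask whether it is $k$-feasible.

#### 8.3.1 Prescribing Residues

The next lemma adapts the construction of [LP24]. Its proof of positive semidefiniteness is the argument of Grigoriev [Gri01] and Schoenebeck [Sch08].

**Lemma 8.1.** *Let $k$ and disjoint finite sets of primes $P_0,P_1$ be given in unary. One can construct in polynomial time a $k$-feasible addition system with a variable $s$ such that, for $d\in\{0,1\}$ and $p\in P_d$, every solution modulo $p$ has $s\equiv d$.*

*Proof.* We first build a gadget for a prime $p$ and a variable $g$. Put $\ell=2k+1$, and consider $\ell\times\ell$ matrices over $\mathbb Z_p$. Call rows and columns *lines*. The first column has *charge* $1$, and every other line has charge $0$.

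For each line $\lambda$, each $1\le j\le\ell$ and all $a,a'\in\mathbb Z_p$, take a variable $y(\lambda,j,a,a')$. It stands for the event that the first $j-1$ and the first $j$ entries of $\lambda$ sum to $a$ and $a'$ respectively. When $j=1$ we keep only $a=0$. When $j=\ell$ we keep only $a'$ equal to the charge of $\lambda$. Impose
$$\sum_{a,a'}y(\lambda,j,a,a')=g,\qquad \sum_ay(\lambda,j,a,a')=\sum_{a''}y(\lambda,j+1,a',a'')\quad(j<\ell),$$
$$\sum_{a'-a=e}y(\text{row }i,j,a,a')=\sum_{a'-a=e}y(\text{column }j,i,a,a')\qquad(e\in\mathbb Z_p).$$
Each sum ranges over mutually exclusive events on one line. Write the equations in ternary form using variables for partial sums and a zero variable $o$ with $o+o=o$. Every variable other than $g$ and $o$ then stands for a Boolean function of one line.

Consider a solution modulo $p$. The quantity $\sum_{a,a'}(a'-a)\,y(\lambda,j,a,a')$ is the same for the row and the column through a given entry. Its sum along $\lambda$ telescopes to $g$ times the charge of $\lambda$. Summing over all entries by rows and by columns gives $g\equiv0\pmod p$.

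When $g=0$, the gadget has the all-zero solution. When $g=1$, define a level-$k$ weighting $\nu_p$ as follows. For a set of at most $k$ variables, sample a uniform matrix subject to their lines summing to their charges.

Among fewer than $\ell$ lines, each has an entry on none of the others. So adding further lines, while staying below $\ell$ in total, does not change the distribution on the earlier lines. Hence $\nu_p$ is a weighting. Its denominators are powers of $p$.

To see that $\nu_p$ is positive, expand functions of at most $k/2$ lines in additive characters. For two such characters, $\mathbb E[\varphi\bar\psi]$ is $0$ unless $\varphi\bar\psi$ is constant on the affine space being sampled, in which case it has modulus $1$. Any three characters involve fewer than $\ell$ lines. So being a constant multiple in this sense is an equivalence relation, and the constants multiply. The matrix $(\mathbb E[\varphi\bar\psi])$ is therefore block diagonal with positive semidefinite blocks of rank one.

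Now impose $s+\bar s=\mathbf 1$. Attach a gadget with $g=s$ for each $p\in P_0$, and a gadget with $g=\bar s$ for each $p\in P_1$. This prescribes the required residues.

Let $\nu^1$ set $s=1$, use the product of the $\nu_p$ on the gadgets for $P_0$, and set the other gadgets to zero. Define $\nu^0$ symmetrically. Products of positive weightings are positive by the Schur product theorem, so $\mu=(\nu^0+\nu^1)/2$ is positive. The weightings $\nu^0$ and $\nu^1$ have coprime common denominators $D_0$ and $D_1$. Choose integers with $\alpha D_0+\beta D_1=1$. Then $\alpha D_0\nu^0+\beta D_1\nu^1$ is an integer weighting supported inside the support of $\mu$. ∎

Let $p_0=2,\ p_1=3,\dots$ be the primes, and let $x$ have length $m\ge1$. (A witness for the empty input can be hard-wired.) Join several systems from Lemma 8.1, sharing only the variable $\mathbf 1$. Taking products of weightings, we obtain a $k$-feasible system $\mathcal J_x$ with variables $a_0,\dots,a_m,e$ whose solutions modulo $p_j$ satisfy
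$$a_i\equiv[i=j]\quad(0\le j\le m),\qquad e\equiv x_j\quad(1\le j\le m).\tag{3}$$

#### 8.3.2 The Template

The *height* $\mathrm{ht}(a)$ of a non-zero integer is the least $i$ with $p_i\nmid a$. It is at most $\log_2|a|$. We set $\mathrm{ht}(0)=0$.

For $n\ge1$ put $N_n=p_0\cdots p_{n+1}$. For an integer $b$, let $x(b,n)\in\{0,1\}^n$ have $i$-th bit $[p_i\nmid b]$ for $1\le i\le n$. The *$n$-record* of $b$ consists of $b\bmod N_n$, written with $\lceil\log_2N_n\rceil$ bits, followed by $W(x(b,n))$ and then by zeros.

Fix a deterministic one-tape machine $\mathcal M$ with the following behaviour. Its tape has the first $n+1$ cells marked and carries three arbitrary bit strings. Reading these in the format of $n$-records, it obtains numbers $\rho_1,\rho_2,\rho_3$ and the witness part $w$ of the first string. It writes the answers to four tests in cell $0$ and then idles.

- **(T1)** Is $\rho_1+\rho_2\equiv\rho_3\pmod{N_n}$?
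- **(T2)** Is $\rho_1\equiv1\pmod{N_n}$?
- **(T3)** Is $\rho_1$ divisible by $p_0,\dots,p_n$ but not by $p_{n+1}$?
- **(T4)** Is $V(x(\rho_1,n),w)=1$?

Choose $c$ so that, for all $n\ge1$, the machine finishes in fewer than $(n+1)^c-1$ steps.

As in the proof of Fagin's theorem, we index time and space by tuples. Let $n=\mathrm{ht}(a)\ge1$. A $c$-tuple of integers with heights at most $n$ *denotes* the number whose base-$(n+1)$ digits are those heights. Consider the following finite-valued functions of integers:

- $a\bmod6$;
- the truth values of $\mathrm{ht}(a)=0$, of $\mathrm{ht}(a)<\mathrm{ht}(b)$, and of $\mathrm{ht}(b)=\mathrm{ht}(a)+1$;
- $\mathrm{bit}(a,b,\mathbf j)$, the bit of the $n$-record of $b$ at the position denoted by $\mathbf j$;
- $\mathrm{cell}(a,b_1,b_2,b_3,\mathbf i,\mathbf j)$, the content of the cell denoted by $\mathbf j$ at the time denoted by $\mathbf i$, when $\mathcal M$ runs on the $n$-records of $b_1,b_2,b_3$.

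The last two functions take default values if $n=0$ or some digit exceeds $n$.

Put $t=2c+4$ and $r=5c+8$. Let $\chi_W:\mathbb Z^t\to B$ list the values of all these functions on the initial coordinates of a tuple, where $B$ is the finite set of possible lists. For an $r$-tuple $y$, write $y^{[t]}$ for the list of all tuples $(y_{i_1},\dots,y_{i_t})$ with $i_1,\dots,i_t\in\{1,\dots,r\}$.

Let $A=\{0,1\}^t$, and define
$$R_+^A=\{y^{[t]}:y\in\{0,1\}^r,\ y_1+y_2=y_3\},$$
$$R_+^B=\{\chi_W(y^{[t]}):y\in\mathbb Z^r,\ y_1+y_2=y_3,\ W\text{ a selector}\}.$$
Define $R_1^A$ and $R_1^B$ in the same way from the equation $y_1=1$.

An AIP solution gives each variable a weighted sum of elements of $A$, which is a vector in $\mathbb Z^t$. On each constraint these vectors form $y^{[t]}$ for an integer solution $y$ of the relevant equation. So $\chi_W$ rounds the solution, in polynomial time and with non-adaptive queries. Thus AIP solves this template, and the upper bound in Theorem 3.2 holds.

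#### 8.3.3 Recovering a Witness

Let $\mathbf I_x$ have as variables all $t$-tuples of variables of $\mathcal J_x$. For each $r$-tuple $v$ of variables of $\mathcal J_x$, put $v^{[t]}$ in $R_+$ if $v_1+v_2=v_3$ is an equation of $\mathcal J_x$, and put it in $R_1$ if $v_1=\mathbf 1$. If $\mathcal J_x$ is $kt$-feasible, then its weightings induce weightings showing that $\mathbf I_x$ is $k$-feasible.

Fix a homomorphism $h:\mathbf I_x\to\mathbf B$. It gives each of our functions a *claimed value* at every tuple of variables of $\mathcal J_x$: pad the tuple by repeating its first entry, apply $h$, and read off the value.

By the definition of $\mathbf B$, every tuple $v$ giving a constraint has a *model*. This is a selector together with a tuple $y\in\mathbb Z^r$ that satisfies the equation of the constraint. In it, the claimed value at any $(v_{i_1},v_{i_2},\dots)$ is the true value at $(y_{i_1},y_{i_2},\dots)$. Any $r-3$ variables can be placed in a model, together with any one equation.

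For $1\le n\le m$, let $(H_n)$ be the statement that $h$ claims $\mathrm{ht}(a_0)=0$ and claims $\mathrm{ht}(a_{i+1})=\mathrm{ht}(a_i)+1$ for all $i<n$.

Fix $n$ and put $L=(n+1)^c$. For $0\le j<L$, let $\mathbf a_j$ be the $c$-tuple of the variables $a_d$, where $d$ runs through the base-$(n+1)$ digits of $j$. Let $\mathrm{rec}(v)$ be the string of claimed values $\mathrm{bit}(a_n,v,\mathbf a_j)$, and let $\rho(v)$ be its number part.

**Claim 1.** *Assume $(H_n)$. For any variables $v_1,v_2,v_3$, the claimed values $\mathrm{cell}(a_n,v_1,v_2,v_3,\mathbf a_i,\mathbf a_j)$ form the computation table of $\mathcal M$ on $n,\mathrm{rec}(v_1),\mathrm{rec}(v_2),\mathrm{rec}(v_3)$.*

Using models that contain three of the $a_i$, induction shows that $h$ claims $\mathrm{ht}(a_i)<\mathrm{ht}(a_j)$ for all $i<j\le n$.

Now take a model containing $a_0,a_n,v_1,v_2,v_3$ and the entries of at most five tuples $\mathbf a_j$. Use one fixed position for each $a_i$ serving as an address. Let $n'\ge1$ be the height at $a_n$. The heights at the addresses increase strictly with the index, starting at $0$, and consecutive indices have consecutive heights. So each $\mathbf a_j$ denotes a number $j'$ in base $n'+1$, and:

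- $j'=0$ if and only if $j=0$;
- $j'\le n'$ if and only if $j\le n$;
- $j'=(n'+1)^c-1$ if $j=L-1$;
- $(j+1)'=j'+1$ whenever both tuples are present.

The initial content of a cell is determined by its three input bits, by whether it is the first cell, and by whether it is marked. Each later content is determined by the preceding contents of that cell and its neighbours, with fixed boundary rules at the two ends. These rules do not depend on $n$, and each involves at most two times and three positions. They hold in the models, and therefore hold for the claimed values. ∎

**Claim 2.** *Assume $(H_n)$. Then $\rho$ solves $\mathcal J_x$ modulo $N_n$, and every $\mathrm{rec}(v)$ passes (T4). If $\mathrm{rec}(v)$ passes (T3), then $h$ claims $\mathrm{ht}(v)=\mathrm{ht}(a_n)+1$.*

Consider the claimed content of cell $0$ at time $L-1$. By Claim 1 it holds the answers of $\mathcal M$ on the claimed records. In any model containing its arguments, it also holds the answers of $\mathcal M$ on the true $n'$-records.

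True records always pass (T4). They pass (T1) in a model of an equation $v_1+v_2=v_3$, and they pass (T2) in a model with $v_1=\mathbf 1$. A true $n'$-record passes (T3) only if its integer has height $n'+1$. ∎

*Proof of Theorem 3.2.* The claimed residues modulo $6$ solve $\mathcal J_x$ modulo $6$. By (3), the claimed residue of $a_0$ is odd and that of $a_1$ is $4$. In a model their heights are therefore $0$ and $1$, which gives $(H_1)$.

Suppose $(H_n)$ holds with $n<m$. By Claim 2 and (3), the string $\mathrm{rec}(a_{n+1})$ passes (T3). Hence $(H_{n+1})$ holds.

So $(H_m)$ holds. Taking $n=m$, Claim 2 and (3) give $x(\rho(e),m)=x$. As $\mathrm{rec}(e)$ passes (T4), it contains a witness for $x$, which we read from $h$ in polynomial time. The level $k$ was arbitrary, so the lower bound holds for every bounded-level algorithm.

It remains to check that CLAP accepts $\mathbf I_x$ when $k$ is at least twice the arity of the template. Its first stage repeatedly discards a tuple of a constraint if no BLP solution on the remaining tuples gives it weight $1$. Let $\mu$ be our positive weighting. Conditioning $\mu$ on any tuple of positive weight gives such a solution inside the support of $\mu$, so none of these tuples is discarded.

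Its second stage accepts if some remaining tuple can be given weight $1$ in a BLP+AIP solution on the remaining tuples. Our two weightings do this on the constraint given by $(\mathbf 1,\dots,\mathbf 1)$. The same argument applies to disjoint unions of the instances $\mathbf I_x$. Finally, CLAP accepts only instances accepted by AIP, so the upper bound applies to it too. ∎

### 8.4 Satisfiable Instances

The first lemma is the standard pigeonhole form of Minkowski's theorem; compare [BJPPR19, SZZ18].

**Lemma 8.2.** *Given a basis of a lattice $\Gamma\subseteq\mathbb Q^N$ of rank $d\ge1$, one can find a non-zero $u\in\Gamma$ with $\|u\|\le8\sqrt N(\det\Gamma)^{1/d}$ in polynomial time with a Collision oracle.*

*Proof.* Choose a rational orthogonal basis of the span of $\Gamma$ with lengths in $[1,2)$. In these coordinates $\Gamma=U\mathbb Z^d$ with $D=|\det U|\le\det\Gamma$. It suffices to find a non-zero vector of $U\mathbb Z^d$ with maximum norm at most $4D^{1/d}$.

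This task is invariant under scaling, so assume $U$ is integral. Let $a$ be least with $2^{ad}\ge2D$. Then $2^a\le4D^{1/d}$. The Hermite normal form numbers the $D$ classes of $\mathbb Z^d/U\mathbb Z^d$ with $ad-1$ bits. The oracle finds two points of $\{0,\dots,2^a-1\}^d$ in the same class, and we return their difference. ∎

The next argument combines singleton tests for the linear program, as in [CŽ23a], with the alternative between rounding and flatness familiar from Lenstra's algorithm [Len83].

**Lemma 8.3.** *Suppose an integer system $Ey=\beta$ in $N$ variables has a $0/1$ solution, and let $L\ge64N^3$ be an integer. One can find a non-negative integer solution of $Ey=L\beta$ in polynomial time with a Collision oracle.*

*Proof.* We maintain an affine subspace $H$ of the solution space of $Ey=\beta$ that contains all $0/1$ solutions. It is represented by an integer point $z\in H$ and the lattice $\Gamma$ of integer vectors parallel to $H$. Start with the whole solution space, and return to Step 1 whenever $H$ shrinks.

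*Step 1.* Call a coordinate $i$ *live* if $y_i$ is not identically zero on $H$. For each live $i$, use linear programming to find a non-negative point of $H$ with $y_i=1$. If there is none, replace $H$ by $H\cap\{y_i=0\}$.

*Step 2.* We build independent vectors $b_1,b_2,\dots\in\Gamma$. While they do not span the span of $\Gamma$, let $\Gamma'$ be the projection of $\Gamma$ orthogonally to them. Apply Lemma 8.2 to $\Gamma'$ and to its dual lattice. The two determinants are reciprocal, so we obtain a non-zero $u\in\Gamma'$ and a non-zero dual vector $w$ with $\|u\|\|w\|\le64N$. There are two cases.

- Suppose $\|w\|<1/(2\sqrt N)$. The vector $w$ has integer inner products with $\Gamma$. So every $0/1$ solution $s$ satisfies $\langle w,s\rangle\in\langle w,z\rangle+\mathbb Z$ and $|\langle w,s\rangle|<\frac12$. These conditions determine $\langle w,s\rangle$. Intersect $H$ with the corresponding hyperplane.
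- Otherwise $\|u\|\le128N^{3/2}$. Let the next $b_i$ be a vector of $\Gamma$ projecting to $u$, size-reduced against the earlier ones.

Each restart lowers the dimension of $H$, so there are at most $N$ restarts.

The numbers involved stay of polynomial length. Indeed, the normal of each cutting hyperplane projects to a non-zero vector of the dual of $\Gamma$ of length at most $1$. Therefore $\det\Gamma$ never increases, and an LLL-reduced basis of $\Gamma$ [LLL82] has polynomial size. The same holds for $z$ after reduction modulo that basis, because $H$ contains a $0/1$ point.

At termination, the $b_i$ span the directions of $H$ and have Gram–Schmidt lengths at most $128N^{3/2}$. The nearest-plane algorithm [Bab86] therefore approximates any vector in their span by a vector of $\Gamma$ to within distance $64N^2$.

If no coordinate is live, return $0$. Otherwise let $y^*$ be the average of the points found in Step 1. Its live coordinates are at least $1/N$. Find $\gamma\in\Gamma$ within $64N^2$ of $L(y^*-z)$, and return $y=Lz+\gamma$. This is an integer solution of $Ey=L\beta$. Its live coordinates are at least $L/N-64N^2\ge0$, and its other coordinates are zero. ∎

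*Proof of Theorem 3.3.* We use the characterization in [BGWŽ20]. If BLP+AIP solves the template, then for every $L$ there is a homomorphism $f:\mathbf A^{2L+1}\to\mathbf B$ that is invariant under permutations within two blocks of coordinates, of sizes $L$ and $L+1$.

Such an $f$ is a table indexed by pairs of multisets over $A$. It has size polynomial in $L$. It can be verified in polynomial time by enumerating pairs of multisets over each relation of $\mathbf A$. Finding $f$ from $1^L$ is therefore a $\mathrm{TFNP}_1$ problem.

If $\mathbf I\to\mathbf A$, the basic linear system has a $0/1$ solution. Let $N$ be its number of variables and put $L=64N^3$. Apply Lemma 8.3 for $L$ and for $L+1$. Each variable of $\mathbf I$ receives two multisets over $A$, of sizes $L$ and $L+1$. On each constraint, these are the coordinate projections of two multisets of tuples of $R^A$. Applying $f$ gives a homomorphism to $\mathbf B$.

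The tables for all relevant $L$ can be supplied as polynomial advice, which gives the remaining assertions. ∎

## 9 Discussion

**The Search vs Decision Question.** Our hard instances are accepted by strong relaxations but need not map to $\mathbf A$, so the lower bounds do not separate search from decision. Theorem 3.3 shows that this gap is substantial. If PWPP and $\mathrm{TFNP}_1$ are easy, then search is easy for every template solved by BLP+AIP. In contrast, rounding is easy for all these templates only if all of TFNP is easy. Theorem 3.3 says nothing about tractable templates beyond BLP+AIP.

**Small Templates.** The domain sizes in Theorem 3.1 are optimal. In particular, there is a PPAD-complete BLP rounding problem on two elements, which answers the request in [Lar25] for a small PPAD-hard template as far as domain size is concerned. The arities of our relations are large. We also do not know whether the template in Theorem 3.2 can be made Boolean.

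**Other Algorithms.** Theorem 3.2 does not cover algorithms that fix each local assignment in turn and demand an *integer* solution extending it, such as cohomological consistency [ÓC22]. These detect the congruences prescribed in Lemma 8.1. It also does not cover the Sherali–Adams and sum-of-squares hierarchies without their affine part. We leave open whether rounding can be TFNP-hard for these algorithms.
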